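# Exact Ohmic Action and Quantum Tunneling of a Domain Wall in a Ferromagnetic Metal

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-frequency action of a rigid planar domain wall in a clean ferromagnetic metal is obtained exactly, for every thickness $\lambda$ and every exchange splitting. It contains a friction for the position of the wall, a friction for its tilt angle, and a Berry term. Each coefficient is a single integral of elementary functions. The friction of a thick wall, previously found to be exponentially small, is $9\zeta(3)\hbar/8\pi^6\lambda^4$ per unit area and per occupied spin band. It survives in a half-metal. For a thin wall in a weak ferromagnet, the gradient expansion overestimates both the friction and the Berry term. The tunneling exponent is determined to within a factor $16/9$ for arbitrary damping, and exactly as the field approaches the coercive field. Damping of the tilt angle lowers the exponent, and can outweigh the friction on the position.

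## I. Introduction

A pinned domain wall is held in a metastable position when the applied field $H$ is slightly below the coercive field $H_c$. At low temperature it escapes by macroscopic quantum tunneling (MQT), as studied for insulators by Stamp [1]. In a metal the moving wall also excites electron-hole pairs. By the theory of Caldeira and Leggett [2], the resulting Ohmic friction changes the exponent of the tunneling rate.

Tatara and Fukuyama [3] calculated this friction to second order in the spin gauge field of the wall. They attributed it to spin-flip excitations and reached three conclusions:

- It falls as $\exp[-\pi\lambda(k_\uparrow-k_\downarrow)]$, where $k_\uparrow$ and $k_\downarrow$ are the Fermi momenta.
- It vanishes when the minority band is empty.
- It always suppresses tunneling.

Brataas, Tserkovnyak and Bauer [4] later expressed magnetization damping through the scattering matrix. Duine [5] studied nonadiabatic effects for a ballistic wall. Yuan *et al.* [6] evaluated the damping of walls numerically, and found analytically the thick-wall limit of the ballistic damping of the tilt angle. Hurst, Galitski and Heikkilä [7] obtained an electron-induced mass, but no Ohmic friction, in the adiabatic approximation. Separately, Sazonov [8] solved the Pauli equation for a neutron in a Bloch wall. To our knowledge, neither the exact low-frequency action nor the true thick-wall law of the friction has been given.

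We obtain both here, and find that all three conclusions above must be modified. The main results are the coefficients (13)–(15), the thick-wall law (19), and the bounds (26) and (29) on the tunneling exponent.

Section II derives the action, and Sec. III gives its dependence on the thickness. Section IV treats MQT. Section V shows that a power law persists for other wall profiles and when the magnitude of the moment relaxes. Section VI discusses the range of validity.

## II. Derivation of the Exact Action

### A. Model

We set $\hbar=1$ and $T=0$. In the Hubbard model, once the Hubbard–Stratonovich field is given and its magnitude is frozen, the electrons are free particles with Hamiltonian

$$
h=-\frac{\nabla^2}{2m}-\Delta\,\mathbf n\cdot\boldsymbol\sigma ,\qquad 
\mathbf n=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad 
\cos\theta=\tanh\frac{x-Q}{\lambda}. \tag{1}
$$

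The same Hamiltonian describes the conduction band of the $s$-$d$ model. The wall has area $A_{\rm w}$, position $Q$, and tilt $\phi$ out of the easy plane. We make no expansion in $\Delta$ or $1/\lambda$.

In the Hubbard case, Ref. [3] also includes a random-phase vertex that multiplies the friction by four. No such vertex is added here. We compare with both versions in Sec. III.

The transverse momentum $\mathbf k_\perp$ is conserved. With $k_\uparrow^2=2m(\epsilon_F+\Delta)$ and $k_\downarrow^2=2m(\epsilon_F-\Delta)$, define

$$
p^2=\lambda^2(k_\uparrow^2-k_\perp^2),\qquad q^2=p^2-D,\qquad D=4m\Delta\lambda^2,\qquad 
\sum_{\mathbf k_\perp}=\frac{A_{\rm w}}{2\pi\lambda^2}\int_0^{\lambda k_\uparrow}p\,dp . \tag{2}
$$

Here $p$ and $q$ are the longitudinal Fermi momenta of the majority ($+$) and minority ($-$) bands, in units of $1/\lambda$. The minority channel is closed for $p^2<D$. In a half-metal, $\epsilon_F\le\Delta$, this holds for all $p$. We also write $u=p+q$ and $v=p-q$, so that $uv=D$.

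### B. Scattering probabilities

The solvability of the one-particle problem is known [8], and we claim no novelty for it. We derive the probabilities in the form needed below.

Put $Q=\phi=0$, measure $x$ in units of $\lambda$, and let $w=e^x$. The wave equation is

$$
(\partial^2+q^2)\psi+\frac{D}{1+w^2}\begin{pmatrix}w^2&w\\ w&1\end{pmatrix}\psi=0 . \tag{3}
$$

Substitute $\psi_1=w(\partial^2+q^2)f$ and $\psi_2=[(\partial+1)^2+q^2]f$. Since $\partial w=w(\partial+1)$, both components reduce to

$$
[\alpha(\partial)+w^2\beta(\partial)]f=0, \tag{4}
$$

where $\alpha(\nu)=(\nu^2+p^2)[(\nu+1)^2+q^2]$ and $\beta(\nu)=[(\nu+1)^2+p^2](\nu^2+q^2)$.

First let $p>q>0$. For any polynomial $\Pi$ of degree at most three, consider the Barnes integral

$$
f=\int_C d\nu\,w^\nu\Phi(\nu),\qquad 
\Phi=e^{-3\pi i\nu/2}\,\Pi(e^{i\pi\nu})\prod_\pm
\Gamma\!\left(\tfrac{\nu+1\pm ip}{2}\right)\Gamma\!\left(\tfrac{\nu\pm iq}{2}\right)
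\Gamma\!\left(\tfrac{-\nu\pm ip}{2}\right)\Gamma\!\left(\tfrac{-\nu-1\pm iq}{2}\right). \tag{5}
$$

The contour runs from $-i\infty$ to $i\infty$. The poles $\pm ip+2n$ and $-1\pm iq+2n$, with $n\ge0$, lie to its right. The poles $-1\pm ip-2n$ and $\pm iq-2n$ lie to its left. By Stirling's formula, $\Phi$ decays at least as $e^{-\pi|{\rm Im}\,\nu|/2}$ times a power.

The recurrence of the gamma function gives $\alpha(\nu+2)\Phi(\nu+2)=-\beta(\nu)\Phi(\nu)$. The left side of (4) is therefore the difference of the integrals of $\alpha\Phi w^\nu$ along $C$ and along $C+2$. Only the first pole of each right-hand chain can lie between these contours, and $\alpha$ cancels it. Thus (5) solves (4).

As $x\to\mp\infty$, we shift the contour to the right or left. The first pole of each chain gives one plane wave in $\psi$, and the other poles give decaying terms:

| $j$ | side and band | incoming wave | outgoing wave |
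|---|---|---|---|
| 1 | left, $+$ | $\nu=ip$ | $\nu=-ip$ |
| 2 | left, $-$ | $\nu=-1+iq$ | $\nu=-1-iq$ |
| 3 | right, $+$ | $\nu=-1-ip$ | $\nu=-1+ip$ |
| 4 | right, $-$ | $\nu=-iq$ | $\nu=iq$ |

Each amplitude is a nonzero constant times $\Pi(z)$, with $z=e^{i\pi\nu}$. The incoming waves have

$$
z_1=e^{-\pi p},\qquad z_2=-e^{-\pi q},\qquad z_3=-e^{\pi p},\qquad z_4=e^{\pi q}. \tag{6}
$$

The outgoing wave with the same band and momentum as $j$, on the opposite side, has $z=-z_j$. The four values $\Pi(z_j)$ can be chosen freely, so (5) gives all solutions.

The constants need not be computed. Conservation of current reads

$$
\sum_j\mu_j|\Pi(z_j)|^2=\sum_j\mu_j'|\Pi(-z_j)|^2 \tag{7}
$$

for all $\Pi$, with positive weights. By polarization, (7) remains true when $|\Pi|^2$ is replaced by any polynomial of degree at most six. On eight distinct points there is only one such linear relation, up to scale. Its weights are $1/W'(\pm z_j)$, where $W(z)=\prod_l(z^2-z_l^2)$. Hence $\mu_j=\mu_j'\propto1/|W'(z_j)|$.

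Choosing $\Pi=\prod_{l\ne j}(z-z_l)$ leaves only the incoming wave $j$. The probability that it emerges as the wave $-z_i$ is $\mu_i|\Pi(-z_i)|^2/\mu_j|\Pi(z_j)|^2$, which equals

$$
P_{ij}=t_it_j\,\frac{4|z_iz_j|}{(z_i+z_j)^2},\qquad t_j=\prod_{l\ne j}\left|\frac{z_j+z_l}{z_j-z_l}\right| . \tag{8}
$$

Let $\rho=\tanh(\pi v/2)/\tanh(\pi u/2)$. Then $t_1=t_3=\rho\tanh\pi p$ and $t_2=t_4=\rho\tanh\pi q$. The transmission and reflection probabilities are the same from either side:

$$
\begin{aligned}
T_{++}&=\rho^2\tanh^2\pi p, & R_{++}&=\rho^2\,{\rm sech}^2\pi p,\\
T_{--}&=\rho^2\tanh^2\pi q, & R_{--}&=\rho^2\,{\rm sech}^2\pi q,\\
T_{+-}&=\rho^2\,\frac{\tanh\pi p\,\tanh\pi q}{\sinh^2(\pi v/2)}, & R_{+-}&=\rho^2\,\frac{\tanh\pi p\,\tanh\pi q}{\cosh^2(\pi u/2)} .
\end{aligned} \tag{9}
$$

Reversing the band indices leaves them unchanged. As a check, $\lambda\to0$ gives the potential-step values $R_{\sigma\sigma}=v^2/u^2$ and $T_{+-}=4pq/u^2$.

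Now let $q=i|q|$. We take $2|q|$ noninteger, so that all poles are distinct; the excluded values have measure zero in (2). Waves 2 and 4 now grow at infinity. They are removed by taking $\Pi$ to be $(z-z_2)(z-z_4)$ times a linear polynomial. The argument following (7) then applies to the four points $\pm z_1,\pm z_3$ and polynomials of degree at most two. It gives (8) with indices restricted to 1 and 3:

$$
T_{++}=\tanh^2\pi p,\qquad R_{++}={\rm sech}^2\pi p\qquad (p^2<D). \tag{10}
$$

The other probabilities vanish in this range.

### C. Friction and Berry phase

The coordinates $Q$ and $\phi$ enter $h$ through a translation and a spin rotation. Consequently the electronic action has no static term. Moreover, $\langle\partial_Qh\rangle$ and $\langle\partial_\phi h\rangle$ are the rates at which the electrons gain momentum and $z$ spin.

At imaginary frequency $\omega>0$, the quadratic kernel of the action is the response of these rates to a displacement proportional to $e^{\omega t}$. Its term linear in $\omega$ is thus the steady response to constant $\dot Q$ and $\dot\phi$.

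Pass to the frame that moves and rotates with the wall. An incoming wave with energy $E$, momentum $k_j$ and spin $s_j$ has occupation $n_F(E+\dot Qk_j+\dot\phi s_j)$ to first order. Each wave carries flux $dE/2\pi$.

The part with occupation $n_F(E)$ transfers no spin, by unitarity. At $\dot\phi=0$ it transfers no momentum either. The remaining part transfers the quantity $X=k$ or $s$ at the rate

$$
-\frac1{2\pi}\sum_{\mathbf k_\perp}\sum_{ij}P_{ij}\,(X_i^{\rm out}-X_j^{\rm in})(\dot Qk_j^{\rm in}+\dot\phi s_j^{\rm in}), \tag{11}
$$

evaluated at the Fermi energy. This gives three of the four response coefficients. The fourth, the force caused by $\dot\phi$, is minus the torque coefficient of $\dot Q$. This is the Onsager relation that follows from $h(Q,\phi)^*=h(Q,-\phi)$.

By unitarity, the diagonal coefficients are $(4\pi)^{-1}\sum P_{ij}(X_i^{\rm out}-X_j^{\rm in})^2$, in agreement with Ref. [4]. The momentum transfers in $R_{++}$, $R_{--}$, $T_{+-}$ and $R_{+-}$ are $2p$, $2q$, $v$ and $u$, in units of $1/\lambda$.

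The $z$ spin is reversed by transmission within a band or by reflection into the other band. This has probability $F_\sigma=T_{\sigma\sigma}+R_{+-}$. The product $k_j^{\rm in}(s^{\rm out}_i-s^{\rm in}_j)$ for such an event is $p/\lambda$ for majority incidence and $-q/\lambda$ for minority incidence, from either side.

To second order in the displacements and first order in frequency, the action is therefore

$$
S_{\rm e}=\frac12\int\frac{d\omega}{2\pi}\,|\omega|\left(\eta_Q|Q_\omega|^2+\eta_\phi|\phi_\omega|^2\right)+iG_{\rm e}\int d\tau\,Q\,\partial_\tau\phi , \tag{12}
$$

with

$$
\eta_Q=\frac{A_{\rm w}}{2\pi^2\lambda^4}\int_0^{\lambda k_\uparrow}p\,dp\,\left(2p^2R_{++}+2q^2R_{--}+v^2T_{+-}+u^2R_{+-}\right), \tag{13}
$$

$$
\eta_\phi=\frac{A_{\rm w}}{4\pi^2\lambda^2}\int_0^{\lambda k_\uparrow}p\,dp\,(F_++F_-), \tag{14}
$$

$$
G_{\rm e}=\frac{A_{\rm w}}{2\pi^2\lambda^3}\int_0^{\lambda k_\uparrow}p\,dp\,(pF_+-qF_-). \tag{15}
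$$

With (9) and (10), these are explicit for all $\lambda$, $\Delta$ and $\epsilon_F$. An antiferromagnetic $s$-$d$ coupling only reverses the sign of $G_{\rm e}$.

## III. Dependence on the Thickness of the Wall

Let $d=\lambda(k_\uparrow-k_\downarrow)$. In the normalization of (12), the result of Ref. [3] is

$$
\eta_Q^{\rm TF}=\frac{rA_{\rm w}D^2}{32\lambda^4}\int_d^{\lambda(k_\uparrow+k_\downarrow)}\frac{dv}{v}\,{\rm sech}^2\frac{\pi v}{2}. \tag{16}
$$

Here $r=1$ for the $s$-$d$ model and $r=4$ for the Hubbard model with the random-phase vertex.

### A. Half-metal

Only (10) contributes, and we obtain exactly

$$
\eta_Q=\frac{A_{\rm w}}{\lambda^4}\,\mathcal C(\lambda k_\uparrow),\qquad 
\mathcal C(y)=\frac1{\pi^2}\int_0^y p^3\,{\rm sech}^2\pi p\;dp . \tag{17}
$$

At fixed $k_\uparrow$, this does not depend on the exchange splitting. Expanding ${\rm sech}^2x=4\sum_{n\ge1}(-1)^{n-1}ne^{-2nx}$ gives $\mathcal C(\infty)=9\zeta(3)/8\pi^6\approx1.41\times10^{-3}$. The friction of Ref. [3] is zero in this case.

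### B. Two occupied bands

Assume $D\ge1$. Where both channels are open, $u\ge\sqrt D$ and $\tanh(\pi v/2)\le\rho\le1$. Using $2p\ge u$ and $v+2q=u$, Eq. (9) gives

$$
R_{++},\ R_{+-},\ {\rm sech}^2\pi p\le4e^{-\pi u},\qquad 
0\le{\rm sech}^2\pi q-R_{--}\le16e^{-\pi u}.
$$

Also,

$$
T_{+-}={\rm sech}^2\frac{\pi v}{2}\,\tanh\pi p\,\tanh\pi q\,\coth^2\frac{\pi u}{2}
={\rm sech}^2\frac{\pi v}{2}+O(e^{-\pi u}).
$$

The bracket in (13) therefore equals

$$
2p^2{\rm sech}^2\pi p+2q^2{\rm sech}^2\pi q+v^2{\rm sech}^2\frac{\pi v}{2}+O(u^2e^{-\pi u}).
$$

The measure can be written as $p\,dp=q\,dq=pq\,du/u=-pq\,dv/v$, with $4pq=u^2-v^2$. Integrating, and adding the range $p^2<D$, we find

$$
\frac{\lambda^4\eta_Q}{A_{\rm w}}=\mathcal C(\lambda k_\uparrow)+\mathcal C(\lambda k_\downarrow)
+\frac1{8\pi^2}\int_d^{\sqrt D}\left(\frac{D^2}{v}-v^3\right){\rm sech}^2\frac{\pi v}{2}\,dv
+O\!\left(D^{3/2}e^{-\pi\sqrt D}\right). \tag{18}
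$$

The error is uniform in the Fermi momenta. The integral is the spin-flip contribution considered in Ref. [3]. The first two terms are absent there.

For a thick wall, $\lambda\to\infty$ at fixed Fermi momenta, the spin-flip term is exponentially small. With $n_s=1$ or $2$ occupied bands, (17) and (18) give

$$
\boxed{\ \eta_Q=n_s\,\frac{9\zeta(3)}{8\pi^6}\,\frac{\hbar A_{\rm w}}{\lambda^4}\ } \tag{19}
$$

up to exponentially small corrections. No band parameter appears.

In the same limit $F_\sigma\to1$ in every open channel. Then $\eta_\phi\to A_{\rm w}(k_\uparrow^2+k_\downarrow^2)/8\pi^2$, which is the result of Ref. [6]. Also $G_{\rm e}\to G_0=A_{\rm w}(k_\uparrow^3-k_\downarrow^3)/6\pi^2$, the usual Berry coefficient. In a half-metal the $k_\downarrow$ terms are omitted.

For a thin wall in a weak ferromagnet, take instead $\lambda k_\uparrow\to\infty$ at fixed $d$. Then $D\to\infty$, the $D^2$ term dominates (18), and

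$$
\eta_Q/\eta_Q^{\rm TF}\longrightarrow \frac{4}{\pi^2r}. \tag{20}
$$

Thus the gradient expansion misses the coefficient even when $\lambda k_\uparrow$ is large. The reason is that the total rotation angle is $\pi$, however thick the wall. Lowest-order perturbation theory gives $T_{+-}=(\pi^2/4)\,{\rm sech}^2(\pi v/2)$, which can exceed unity. The exact limit is the Rosen–Zener value ${\rm sech}^2(\pi v/2)$ [9].

In this limit put $p=\lambda k_\uparrow y$. Then $v\to d/y$, and $F_\pm\to\tanh^2(\pi v/2)$. The term $q(F_+-F_-)=q(R_{--}-R_{++})$ contributes only $O(1)$ to the integral in (15). Hence

$$
G_{\rm e}/G_0\longrightarrow\int_0^1\tanh^2\frac{\pi d}{2y}\,dy . \tag{21}
$$

The Berry term is thus reduced by a factor of order unity for $d\lesssim1$, which is just the regime where Ref. [3] predicts strong dissipation. This is the counterpart of the reduced spin transfer in current-driven thin walls [10].

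## IV. Effects on MQT of the Wall

### A. Bounce action

We add the hard-axis energy $K_\phi\phi^2/2$ and the pinning potential $\frac12K_QQ^2(1-Q/Q_0)$. With $\epsilon=1-H/H_c$, one has $Q_0=(3\epsilon/2)^{1/2}\lambda$ and $K_Q\propto\epsilon^{1/2}$ [3]. Let $G$ be the sum of $G_{\rm e}$ and the Berry coefficient of any localized spins. We choose its sign positive.

The Gaussian integral over $\phi$ gives

$$
S=\frac12\int\frac{d\omega}{2\pi}\Lambda(\omega)|Q_\omega|^2-\frac{K_Q}{2Q_0}\int Q^3d\tau,\qquad
\Lambda=K_Q+\eta_Q|\omega|+\frac{G^2\omega^2}{K_\phi+\eta_\phi|\omega|}. \tag{22}
$$

The wall mass is $G^2/K_\phi$, so (21) reduces it in a single-band ferromagnet. The expansions in $Q/\lambda$, $\phi$ and $\omega$ that lead to (22) are all controlled as $\epsilon\to0$.

The rate is proportional to $e^{-B}$, where $B$ is the action at the lowest saddle point. Maximizing $S$ along each ray $Q=ty(\tau)$ with $\int y^3d\tau>0$, and then minimizing over rays, gives

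$$
B=\frac{2Q_0^2}{27K_Q^2}\,\inf_y\frac{\left[\int\Lambda|y_\omega|^2\,d\omega/2\pi\right]^3}{\left[\int y^3d\tau\right]^2}. \tag{23}
$$

At fixed $K_Q$ and $Q_0$, this increases with $\Lambda$.

We use one known result. For $\Lambda=K+\eta|\omega|$ the minimizer is a Lorentzian [2,11], and

$$
B=\frac{2\pi}{9}\left(\frac{K}{K_Q}\right)^2\eta\,Q_0^2 . \tag{24}
$$

### B. Arbitrary strength of dissipation

Let $\gamma(\omega)=\eta_Q+G^2\omega/(K_\phi+\eta_\phi\omega)$, and define $\Omega>0$ by

$$
\Omega\,\gamma(\Omega)=K_Q . \tag{25}
$$

This is the growth rate of the unstable mode at the top of the barrier. We now show that, for all values of the coefficients,

$$
\boxed{\ \frac{\pi}{8}\,\frac{K_QQ_0^2}{\Omega}\ \le\ B\ \le\ \frac{2\pi}{9}\,\frac{K_QQ_0^2}{\Omega}\ } \tag{26}
$$

For the upper bound, take $y=(1+4\bar\omega^2\tau^2)^{-1}$ in (23). This gives

$$
B\le\frac{8\pi Q_0^2}{243K_Q^2}\,\frac{\langle\Lambda\rangle^3}{\bar\omega},
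$$

where the average is over $\omega>0$ with weight $e^{-\omega/\bar\omega}$. Since $\gamma$ is concave, Jensen's inequality gives $\langle\omega\gamma(\omega)\rangle\le\bar\omega\gamma(2\bar\omega)$. For $\bar\omega=\Omega/2$ we have $\langle\Lambda\rangle\le3K_Q/2$, which yields the upper bound.

For the lower bound, use the inequality

$$
\frac{G^2\omega^2}{K_\phi+\eta_\phi|\omega|}\ge2Gt|\omega|-t^2(K_\phi+\eta_\phi|\omega|),
$$

valid for every real $t$. Put $Z=K_\phi+\eta_\phi\Omega$, and choose $t=G\Omega/2Z$. Define $\xi=G^2\Omega^2/ZK_Q$ and $\chi=\xi K_\phi/Z$. By (25), $0\le\chi\le\xi\le1$, and

$$
\frac{\Lambda}{K_Q}\ge1-\frac\chi4+\left(1-\frac{\xi-\chi}{4}\right)\frac{|\omega|}{\Omega}
\ge1-\frac\chi4+\frac{3+\chi}{4}\,\frac{|\omega|}{\Omega}.
$$

Now apply (24). The function $(1-\chi/4)^2(3+\chi)/4$ decreases on $[0,1]$ to the value $9/16$. This yields the lower bound.

Two limits are exact. First let $\epsilon\to0$ with $K_\phi>0$, so that $\Omega\to0$ and $K_Q/\Omega=\gamma(\Omega)\to\eta_Q$. Since $\Lambda\ge K_Q+\eta_Q|\omega|$, Eqs. (24) and (26) give $B\sim(\pi/3)\eta_Q\lambda^2\epsilon$. For a thick wall this becomes

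$$
B\sim n_s\,\frac{3\zeta(3)}{8\pi^5}\,\frac{A_{\rm w}}{\lambda^2}\,\epsilon . \tag{27}
$$

It replaces the law $B\propto\epsilon^{5/4}$ of the undamped wall.

Second, for $K_\phi=0$ the kernel is purely Ohmic, and

$$
B=\frac{2\pi}{9}\left(\eta_Q+\frac{G^2}{\eta_\phi}\right)Q_0^2 . \tag{28}
$$

Without damping, a wall with no hard-axis anisotropy cannot tunnel, because the $z$ spin is conserved [3]. In a metal the exponent is finite, since the electrons carry the spin away from the wall.

### C. Sign of the effect

Dissipation coupled to a momentum is known to enhance tunneling [12]. The tilt angle is conjugate to $Q$, so $\eta_\phi$ acts in this way. The coefficients above determine when it prevails.

For $\eta_Q=\eta_\phi=0$ the bounce is $Q_0\,{\rm sech}^2(\omega_0\tau/2)$, with $\omega_0=\sqrt{K_QK_\phi}/G$. Its action is $B_0=8K_QQ_0^2/15\omega_0$. Define $\alpha_Q=\eta_Q\omega_0/K_Q$, $\alpha_\phi=\eta_\phi\omega_0/K_\phi$, and $x=|\omega|/\omega_0$.

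The Fourier transform of this bounce is $4\pi Q_0x/(\omega_0\sinh\pi x)$. Using it as the trial path in (23) gives

$$
\frac{B}{B_0}\le\left[1+5\pi\int_0^\infty\frac{x^2dx}{\sinh^2\pi x}\left(\alpha_Qx-\frac{\alpha_\phi x^3}{1+\alpha_\phi x}\right)\right]^3 .
$$

The moments are $\int_0^\infty x^n\,dx/\sinh^2\pi x=4\,n!\,\zeta(n)/(2\pi)^{n+1}$. With weight $x^5/\sinh^2\pi x$, the mean of $x$ is $3\zeta(6)/\pi\zeta(5)<1$. Jensen's inequality for $1/(1+\alpha_\phi x)$ then gives

$$
\frac{B}{B_0}\le\left[1+\frac{15\zeta(3)}{2\pi^3}\,\alpha_Q-\frac{75\zeta(5)}{2\pi^5}\,\frac{\alpha_\phi}{1+\alpha_\phi}\right]^3 . \tag{29}
$$

This is an equality to first order in the damping, because the trial path is the unperturbed minimizer.

Thus $B<B_0$ whenever $\alpha_Q(1+\alpha_\phi)/\alpha_\phi<5\zeta(5)/\pi^2\zeta(3)$. Let $c=K_\phi/G$, so that $\alpha_Q/\alpha_\phi=(\eta_Q/\eta_\phi)(c/\omega_0)^2$. For a thick wall with two occupied bands, the condition becomes

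$$
\lambda^2(k_\uparrow^2+k_\downarrow^2)>\frac{18\zeta(3)^2}{5\pi^2\zeta(5)}\,(1+\alpha_\phi)\left(\frac{c}{\lambda\omega_0}\right)^2 . \tag{30}
$$

The numerical coefficient is about $0.51$. At fixed $\lambda\omega_0/c$, a sufficiently thick wall therefore has a smaller exponent than an undamped wall with the same mass and pinning.

## V. Other Profiles and Relaxation of the Moment

We now show that the power law is not special to the solvable profile. In units of $\lambda$, let $\theta(x)$ be any smooth profile whose derivatives decay exponentially.

Add to $2m\lambda^2h$ a term $W_0(x)+W_1(x)\,\mathbf n\cdot\boldsymbol\sigma$ that moves with the wall. The functions $W_0$ and $W_1$ are smooth and independent of $\lambda$, and they decay exponentially together with their derivatives. They represent an electrostatic potential and a change of $\Delta$, each of order $\lambda^{-2}$.

In the local spin basis the wave equation is

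$$
(-\partial^2+V_+-p^2)\psi_+=-L\psi_-,\qquad(-\partial^2+V_--q^2)\psi_-=L\psi_+, \tag{31}
$$

where $L=\theta'\partial+\theta''/2$ and $V_\pm=\theta'^2/4+W_0\pm W_1$. The scalar term $\theta'^2/4$ is known to cause spin-conserving reflection [13].

Fix the momentum $k>0$ of the incident band and let $D\to\infty$. Call the component in that band $g$, and the other component $\tilde g$. The latter has real or imaginary momentum $K$, with $|K|\sim\sqrt D$.

Its free Green function $ie^{iK|x-x'|}/2K$ commutes with $\partial$ and is bounded by $1/2|K|$. In supremum norms, its integral equation therefore gives

$$
\|\tilde g\|_{C^1}\le{\rm const}\,|K|^{-1}\left(\|g\|_{C^2}+\|\tilde g\|_{C^1}\right).
$$

Eliminating $g''$ by (31), we obtain $\|\tilde g\|_{C^1}\le{\rm const}\,\|g\|_{C^1}/|K|$ for large $D$.

The outgoing Green function of $-\partial^2+V_\sigma-k^2$ is bounded from $L^1$ to $C^1$. Hence $g$ differs from the scalar scattering solution by $O(1/|K|)$. It follows that $R_{\sigma\sigma}$ tends to the scalar reflection probability $R[V_\sigma](k)$.

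Every process contributes a nonnegative amount to the friction. Fatou's lemma therefore gives

$$
\liminf_{\lambda\to\infty}\frac{\lambda^4\eta_Q}{A_{\rm w}}\ge\frac1{\pi^2}\sum_{\sigma\ {\rm occupied}}\int_0^\infty k^3R[V_\sigma](k)\,dk . \tag{32}
$$

The right side vanishes only if every occupied band sees a reflectionless potential. To exclude this, we use the trace formula [14]

$$
\int V\,dx=-\frac2\pi\int_0^\infty\ln(1-R)\,dk-4\sum_n\kappa_n ,
$$

where $-\kappa_n^2$ are the bound-state energies. It shows that a reflectionless potential has $\int V\,dx\le0$.

For $W_0=W_1=0$, both integrals $\int V_\sigma\,dx$ are positive. If only the moment relaxes, then $W_0=0$ and $V_++V_-=\theta'^2/2$, so at least one is positive. Exponential decay of the friction is therefore impossible for any such profile at fixed moment. With two occupied bands, it is also impossible for any relaxation $W_1$.

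For the profile (1), $V_\pm=\frac14{\rm sech}^2x$. This Pöschl–Teller barrier has $R={\rm sech}^2\pi k$, so (32) is saturated by (19). This is an independent check of the coefficient.

It also explains the power law. Electrons that graze the wall, with $k_x\sim1/\lambda$, are reflected with probability of order unity at every thickness. Their number scales as $\lambda^{-2}$, and so does their squared momentum transfer. The corresponding friction is of fourth order in $\theta'$, beyond the order kept in Ref. [3].

## VI. Discussion and Conclusion

The coefficients (13)–(15) are exact for the Hamiltonian (1). Their use assumes a rigid planar wall, a parabolic band, and no spin-orbit scattering. For a thick wall it also requires frequencies below $1/m\lambda^2$ and a mean free path longer than $k_\uparrow\lambda^2$, the distance a grazing electron travels inside the wall. Disordered metals follow different laws [6].

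We have not solved the Hubbard model self-consistently. Section V shows that relaxation of the moment can change the coefficient in (19) but, with both bands occupied, cannot restore exponential decay. Long-range Coulomb forces would constrain the pumped charge and modify $\eta_\phi$. Terms of higher order in frequency, including the small electron-induced mass [7], are omitted from (22).

For ordinary thick walls the corrections remain numerically small. At weak damping with $n_s=2$, the friction (19) adds about $2\times10^{-3}\epsilon A_{\rm w}/\lambda^2$ to the exponent. The reduction under condition (30) is of relative order $\alpha_\phi$. Large changes from Ref. [3] occur for thin walls, through (20) and (21), and for small hard-axis anisotropy, through (28).

In conclusion, the electronic friction of a domain wall in this model decays as $\lambda^{-4}$, with a coefficient that depends only on the number of occupied bands. It is finite in a half-metal. The electrons can either raise or lower the tunneling exponent, which is bounded for every strength of dissipation by (26).
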